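\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Rigidity of Einstein submanifolds]
{Rigidity of Einstein submanifolds of projective space with large Einstein constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complex submanifolds of $\bP^N$ on which the Fubini--Study metric
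induces an Einstein metric. It is conjectured that all of them are pieces of flag
manifolds. Let $n$ be the dimension and $\lambda$ the Einstein constant, normalized
so that $\lambda=n+1$ for a linear space. We prove the conjecture for
$3\lambda\geq 2n+\max(5,1+\log_2n)$, with no assumption on codimension, symmetry or
completeness: in this range only linear spaces and quadrics occur. For $n\leq196$ it
suffices that $3\lambda\geq 2n+5$. The spinor tenfold and the Cayley plane show that
$2n+5$ cannot be replaced by $2n+4$. The proof resembles in outline that of Ebenfelt's partial
rigidity theorem for CR embeddings into spheres. The key step is a determinantal
counterpart of the lemmas of Huang and Ebenfelt on multiples of the Levi form, which
we prove by means of topological $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

The study of complex submanifolds of $\bP^N$, with the metric induced by the
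Fubini--Study metric, goes back to Calabi \cite{Cal53}. A long-standing problem is
to find all those whose induced metric is Einstein; we call them \emph{Einstein
submanifolds}. The basic examples are the linear spaces and the quadric
\begin{equation}\label{quadric}
Z_0^2+\ldots+Z_{n+1}^2=0
\end{equation}
in a linear subspace $\bP^{n+1}\subset\bP^N$. In dimension $n\geq2$, there are no
others among hypersurfaces (Smyth \cite{Smy67}, Chern \cite{Che67}), among complete
intersections (Hano \cite{Han75}), or in codimension two (Tsukada \cite{Tsu86}). In
higher codimension, flag manifolds give further examples \cite{Tak78}, and the
\emph{homogeneity conjecture} predicts that these complete the list. We refer to
\cite[Conjecture 4.2]{LZ18}, and to \cite{DS26}, where the conjecture is traced back
to a problem of Ogiue \cite{Ogi74}. Hulin proved that every Einstein submanifold
extends to a complete one \cite{Hul96}, and that compact ones have positive Einstein
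constant \cite{Hul00}. Salis \cite{Sal17} treated rotation invariant metrics in
codimension three, and Loi and Caib\u ar \cite{LC26} recently settled the case of
compact surfaces. For toric manifolds, see \cite{DS26} and \cite{Hua26}. These
classification results restrict the dimension, the codimension, the equations, or the
symmetries of the submanifold. In this paper we restrict only its Einstein constant.

Our approach has a parallel in CR geometry. The unit circle bundle over a submanifold of
$\bP^N$ is a CR submanifold of a sphere, and the two share their second fundamental
form. In his work on CR embeddings into spheres, Ebenfelt \cite{Ebe13} converts the
structure equations into polynomial identities
\begin{equation}\label{ebid}
\sum_j p_j(z)q_j(\bar z)=r(z)\|z\|^2 .
\end{equation}
He then shows, extending a lemma of Huang \cite{Hua99}, that an identity of this kind
with few terms has few solutions. Our proof has two analogous steps. The Einstein
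condition yields a matrix whose determinant is, to leading order, a power of a
quadratic form, and we shall show that this power cannot be small compared with the
number of variables.

To state the result, we fix the K\"ahler form
$\omega=i\partial\bar\partial\log\|Z\|^2$ on $\bP^N$. For an Einstein submanifold
$M$ of dimension $n$, with Ricci form $\lambda\omega$, we put
\begin{equation}\label{mdef}
m:=n+1-\lambda .
\end{equation}
By the Gauss equation, $nm$ is the squared length of the second fundamental form in
the usual complex normalization. Linear spaces have $m=0$ and the quadric
\eqref{quadric} has $m=1$. Our main result is the following.

\begin{Thm}\label{Main}
Let $M\subset\bP^N$ be a connected Einstein submanifold of dimension $n$, not
necessarily complete, and let $m$ be given by \eqref{mdef}. Assume that
\begin{equation}\label{conds}
\begin{aligned}
n&>3m+1 &&\text{if } m<65,\\
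n&>3m-2+\log_2(m-1) &&\text{if } m\geq65.
\end{aligned}
\end{equation}
Then, up to a unitary transformation, $M$ is an open subset of a linear space or of
the quadric \eqref{quadric}.
\end{Thm}

In terms of $\lambda$, condition \eqref{conds} holds whenever
\[
3\lambda\geq 2n+\max(5,\,1+\log_2 n).
\]
It also holds whenever $3\lambda\geq2n+5$ and $n\leq196$. The number $(2n+5)/3$ is
familiar from algebraic geometry. It is the Fano index at which the variety of lines
through a point enters the range of Hartshorne's conjecture on complete
intersections; cf.\ \cite{IR13}. For compact $M$, the case $\lambda\geq n$ of Theorem
\ref{Main} is classical, and follows for instance from \cite{KO73}.

The same proof gives a bound in terms of the codimension.

\begin{Cor}\label{Codim}
Let $c\geq5$ and $n\geq3c-4$. Then every connected $n$-dimensional Einstein
submanifold of $\bP^{n+c}$ is, up to a unitary transformation, an open subset of a
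linear space or of the quadric \eqref{quadric}.
\end{Cor}

The following two irreducible Hermitian symmetric spaces, which are Einstein in their
standard embeddings, show that the constants above cannot be lowered.

\begin{Ex}
The spinor variety $SO(10)/U(5)\subset\bP^{15}$ has $n=10$ and $\lambda=8$, so that
$m=3$ and $n=3m+1$. It also has $c=5$ and $n=3c-5$. Thus Corollary \ref{Codim} is
optimal for $c=5$.
\end{Ex}

\begin{Ex}
The Cayley plane $E_6/(Spin(10)\cdot U(1))\subset\bP^{26}$ has $n=16$ and
$\lambda=12$. Here $m=5$, and again $n=3m+1$.
\end{Ex}

We end this introduction by pointing out what is not proved here.

\begin{Rem}
Theorem \ref{Main} settles the homogeneity conjecture only in the range
\eqref{conds}. The logarithm in \eqref{conds} comes from the powers of $2$ that divide
binomial coefficients. The conjecture predicts that it is not needed, but we have not
been able to remove it. Nor do we classify the submanifolds with $n=3m+1$.
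\end{Rem}

\section{Preliminaries}\label{prelim}

Let $X$ be a connected complex manifold of dimension $n$, immersed holomorphically in
$\bP^N$, and let $L$ be the pullback of $\cO(1)$. We write $\bar X$ for the conjugate
manifold, and $z$, $w$ for local holomorphic coordinates on $X$, $\bar X$,
respectively. For a local holomorphic lift $F$ of the immersion to
$\bC^{N+1}\setminus\{0\}$, put
\[
\rho(z,w):=\sum_{l=0}^N F_l(z)\,\overline{F_l(\bar w)} .
\]
Allowing different lifts in the two factors, we obtain a holomorphic section $\rho$ of
$L\boxtimes\bar L$ on $X\times\bar X$. It is positive on the diagonal $w=\bar z$, and
$\omega=i\partial\bar\partial\log\rho(z,\bar z)$. We regard $\rho_z$ as a column and
$\rho_w$ as a row, and introduce the $(n+1)\times(n+1)$ matrix
\begin{equation}\label{Mdef}
\cM(z,w):=\begin{pmatrix}\rho&\rho_w\\ \rho_z&\rho_{zw}\end{pmatrix}.
\end{equation}
Let $\hat T_z\subset\bC^{N+1}$ be the span of $F(z)$ and its first derivatives. Then
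$\cM(z,w)$ is the matrix of the Hermitian product between $\hat T_z$ and
$\hat T_{\bar w}$, so that
\begin{equation}\label{corank}
n+1-\rk\cM(z,w)=\dim\bigl(\hat T_z\cap\hat T_{\bar w}^{\perp}\bigr)\leq N-n .
\end{equation}
The determinant of $\cM$ is a section of the exterior product of
$K_X\otimes L^{n+1}$ with its conjugate, where $K_X$ is the canonical bundle.

We shall use two known results.

\begin{Thm}[Hulin \cite{Hul96}]\label{Hulin}
Every germ of an Einstein submanifold of $\bP^N$ extends to a complete
K\"ahler--Einstein manifold, immersed holomorphically and isometrically in $\bP^N$.
\end{Thm}

\begin{Thm}[Kobayashi--Ochiai \cite{KO73}]\label{KO}
Let $L$ be an ample line bundle on a compact complex manifold $X$ of dimension $n$,
and suppose that $K_X^{-1}=L^i$ for an integer $i$. Then $i\leq n+1$. If $i=n+1$, then
$(X,L)\cong(\bP^n,\cO(1))$. If $i=n$, then $X$ is a quadric and $L=\cO(1)$.
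\end{Thm}

They allow the following reduction.

\begin{Pro}\label{reduction}
Let $M\subset\bP^N$ be a connected Einstein submanifold with $\lambda>(n+1)/2$. Then
$M$ extends to a compact immersed Einstein submanifold $X$, the number $m$ is a
nonnegative integer, and $K_X^{-1}=L^\lambda$. If $m\leq1$, then $M$ satisfies the
conclusion of Theorem \ref{Main}.
\end{Pro}

\begin{proof}
The extension $X$ given by Theorem \ref{Hulin} is compact by Myers' theorem. It is a
Fano manifold, so its Picard group is free and line bundles are determined by their
real Chern classes. Write $L=L_0^a$ with $L_0$ indivisible and $a\geq1$. Since
$c_1(X)=\lambda a\,c_1(L_0)$, the number $\lambda a$ is an integer, and it is at most
$n+1$ by Theorem \ref{KO}. Hence $a=1$, which proves the first statement.

If $m=0$, then $h^0(L)=n+1$ and $X$ is a linear space. If $m=1$, then $X$ is a quadric
with $h^0(L)=n+2$. It is not linear, so it is embedded as a hypersurface in a linear
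subspace $\bP^{n+1}$. By \cite{Smy67}, it is unitarily equivalent to \eqref{quadric}.
\end{proof}

We also need the complex $K$-theory of real projective space. Let $\cH$ be the
complexified Hopf line bundle on $\bR\bP^{r-1}$, and put $x:=[\cH]-1$. By
\cite[Theorem 7.3]{Ada62},
\begin{equation}\label{KRP}
K(\bR\bP^{r-1})=\bZ[x]/(x^2+2x,\ 2^fx),\qquad f:=\lfloor (r-1)/2\rfloor .
\end{equation}
The total $\gamma$-operation $\gamma_T=\sum_i\gamma^iT^i$ turns sums into products and
satisfies $\gamma_T(x)=1+xT$. If $W$ is a vector bundle of rank $d$, then
$\gamma_T([W]-d)$ is a polynomial in $T$ of degree at most $d$; see \cite{Ati62}.

Finally, $v(a)$ denotes the exponent of $2$ in a positive integer $a$. By Kummer's
theorem, $v\binom ku$ is the number of carries in the binary addition of $u$ and
$k-u$. No carry leaves a position below $v(u)$, and none leaves the leading position
of $k$. Hence
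\begin{equation}\label{Kummer}
v\binom ku\leq\lfloor\log_2k\rfloor-v(u),\qquad 1\leq u\leq k .
\end{equation}

\section{Rigidity of Einstein submanifolds}\label{proofs}

We first put the Einstein condition in a form suited to the proof.

\subsection{An identity of ``Gauss type''}
Taking the Schur complement of the corner entry in \eqref{Mdef} gives
\[
\det\cM=\rho^{n+1}\det\bigl(\partial_z\partial_w\log\rho\bigr).
\]
The Einstein condition therefore says that, locally on the diagonal,
\begin{equation}\label{localid}
\det\cM(z,\bar z)=|h(z)|^2\rho(z,\bar z)^m
\end{equation}
for a holomorphic function $h$ without zeros. Identities of this kind are standard in
the subject; see e.g.\ \cite{Han75}, \cite{Hul00}.

Suppose now that $X$ is as in Proposition \ref{reduction}. Then $\det\cM$ and $\rho^m$
are sections of the same line bundle on $X\times\bar X$. On the diagonal, their
quotient is a positive function with pluriharmonic logarithm, hence a constant. Since
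the diagonal is maximally totally real, the two sections are proportional on all of
$X\times\bar X$. Thus, near \emph{every} point of $X\times\bar X$,
\begin{equation}\label{globalid}
\det\cM=\varepsilon\,\rho^m,
\end{equation}
where $\varepsilon$ is holomorphic and has no zeros. We shall use \eqref{globalid} far
from the diagonal, at a singular point of the divisor $\{\rho=0\}$.

\subsection{Proof of Theorem \ref{Main}}
Either inequality in \eqref{conds} implies $n>2m-1$, that is, $\lambda>(n+1)/2$. By
Proposition \ref{reduction}, we may work on the compact manifold $X$, and it is enough
to rule out integers $m\geq2$. We assume from now on that $m\geq2$, and put
\[
k:=m-1\geq1 .
\]
Our goal is the inequality
\begin{equation}\label{goal}
n\leq 3k+4\quad\text{if }k<64,\qquad n\leq3k+1+\log_2k\quad\text{if }k\geq64,
\end{equation}
which is the negation of \eqref{conds}.

We begin by finding points where the corank of $\cM$ exceeds the exponent in
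\eqref{globalid}. The map $\phi$ in the next proof is the projection onto a tangent
space, which also appears in \cite{Hul00}.

\begin{Lem}\label{deep}
For every $w\in\bar X$ there is a point $z_0\in X$ such that, at $(z_0,w)$,
\begin{equation}\label{Sdef}
\rho=0,\qquad\rho_z=0,\qquad\rho_w=0,\qquad\rk\rho_{zw}\leq n-m .
\end{equation}
\end{Lem}

\begin{proof}
Fix $w$, and consider the sections $s_0:=\rho(\cdot,w)$ and
$s_\beta:=\rho_{w_\beta}(\cdot,w)$, $1\leq\beta\leq n$, of $L$. Note that
$s_0\not\equiv0$. These sections define a rational map
$\phi=[s_0:\ldots:s_n]\colon X\dashrightarrow\bP^n$. Let
$\Omega:=d\eta_1\wedge\ldots\wedge d\eta_n$, where $\eta$ are the affine coordinates
on the complement of the hyperplane $\Pi:=\{Z_0=0\}$. The form $\Omega$ has a pole of
order $n+1$ along $\Pi$. Writing $dz=dz_1\wedge\ldots\wedge dz_n$, we obtain from
\eqref{globalid}
\begin{equation}\label{jac}
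\phi^*\Omega=s_0^{-n-1}\det\cM\;dz=\varepsilon\,s_0^{-\lambda}\,dz .
\end{equation}
In particular, $\phi$ is dominant.

Choose a smooth modification $\pi\colon\tilde X\to X$ on which the ideal
$(s_0,\ldots,s_n)$ becomes invertible. Then $\tilde\phi:=\phi\circ\pi$ is a surjective
morphism, and some component $E$ of the divisor $\tilde\phi^*\Pi$ maps onto $\Pi$. Let
$e\geq1$ be its multiplicity, and put
\[
\mu:=\min_{0\leq i\leq n}\ord_E\pi^*s_i,\qquad\alpha:=1+\ord_E\pi^*dz\geq1 .
\]
Then $\ord_E\pi^*s_0=\mu+e$. At a general point of $E$, the map $\tilde\phi$ has the
form $(y_1,y')\mapsto(y_1^e,y')$ in suitable coordinates, so that
$\ord_E\tilde\phi^*\Omega=-ne-1$. Comparing with \eqref{jac}, we find
$\alpha-\lambda(\mu+e)=-ne$, that is,
\begin{equation}\label{discr}
\alpha=\lambda\mu-(m-1)e .
\end{equation}
Since $m\geq2$, it follows that $\mu>0$ and $\alpha<\lambda\mu$.

Let $z_0$ be the image under $\pi$ of a general point of $E$. All the $s_i$ vanish at
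$z_0$, so the number $d:=\rk\cM(z_0,w)$ equals the rank of $ds_0,\ldots,ds_n$ at
$z_0$. We can therefore choose local coordinates at $z_0$ of which $d$ are among the
$s_i$. Each of these $d$ coordinates vanishes to order at least $\mu$ along $E$, and
hence $\ord_E\pi^*dz\geq d\mu-1$. Thus $d\mu\leq\alpha<\lambda\mu$, which gives
$d\leq\lambda-1=n-m$.

Consequently, $\cM(z_0,w)$ has corank at least $m+1$, and $\det\cM(\cdot,w)$ vanishes
to order at least $m+1$ at $z_0$. By \eqref{globalid}, this forces $ds_0(z_0)=0$. All
the conditions in \eqref{Sdef} are now verified.
\end{proof}

The conditions \eqref{Sdef} define an algebraic subset of $X\times\bar X$. By Lemma
\ref{deep}, it has an irreducible component $\cS$ that projects onto $\bar X$. We
choose a general point of $\cS$. Near this point $\cS$ is smooth, the projection to
$\bar X$ is a submersion, and the order of vanishing of $\rho(\cdot,w)$ at $z$ is a
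constant $\nu\geq2$ for $(z,w)\in\cS$. We center our coordinates at this point, and
choose a local holomorphic section $w\mapsto(\sigma(w),w)$ of $\cS$ with
$\sigma(0)=0$. Then
\begin{equation}\label{expansion}
\rho(z,w)=\sum_{|I|\geq\nu}c_I(w)\,(z-\sigma(w))^I .
\end{equation}
Put
\[
H:=\rho_{zz}(0,0),\qquad P:=\rho_{zw}(0,0),\qquad j:=\dim\ker P .
\]
By \eqref{Sdef}, we have
\begin{equation}\label{jbig}
j\geq m=k+1 .
\end{equation}
Consider the $n\times n$ matrix of meromorphic functions
\[
G(z):=\Bigl(\rho_{zw}-\frac{\rho_z\,\rho_w}{\rho}\Bigr)(z,0).
\]
It is the Schur complement of $\rho$ in $\cM$, so \eqref{globalid} yields
\begin{equation}\label{detG}
\det G(z)=\varepsilon\,\rho(z,0)^k .
\end{equation}

Suppose first that $\nu\geq3$. We restrict to a line $z=t\xi$ on which $\rho(z,0)$
vanishes to order exactly $\nu$. By \eqref{expansion}, on this line $\rho_z$ and
$\rho_w$ are $O(t^{\nu-1})$, and $\rho_{zw}=O(t^{\nu-2})$. Hence $G=O(t^{\nu-2})$, and
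\eqref{detG} gives $n(\nu-2)\leq k\nu$. Therefore $n\leq3k$, and \eqref{goal} holds.

We are left with the case $\nu=2$, in which $r:=\rk H\geq1$. Differentiating the
identity $\rho_z(\sigma(w),w)=0$ gives $P=-H\sigma'(0)$. Thus $\rk P\leq r$, or
\begin{equation}\label{nrj}
n\leq r+j .
\end{equation}
Choose a real subspace of $\bC^n$ of dimension $r$ on which $\xi^\tp H\xi$ is real and
positive definite, and let $S^{r-1}$ be the unit sphere $\xi^\tp H\xi=1$ in it. For
$\xi\in S^{r-1}$, at the point $(t\xi,0)$, we have
\[
\rho=\tfrac12t^2+O(t^3),\qquad\rho_z=tH\xi+O(t^2),\qquad\rho_w=t\,\xi^\tp P+O(t^2).
\]
It follows that $G(t\xi)$ is a power series in $t$ whose coefficients are continuous
in $\xi$, and that its constant term is $(I-2H\xi\xi^\tp)P$. The matrix
$I-2H\xi\xi^\tp$ is its own inverse and is even in $\xi$. Hence
\begin{equation}\label{Adef}
A(t,\xi):=(I-2H\xi\xi^\tp)\,G(t\xi)
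\end{equation}
has constant term $P$ and is unchanged under $(t,\xi)\mapsto(-t,-\xi)$. By
\eqref{detG}, its determinant vanishes to order exactly $2k$ in $t$.

The next lemma plays the role that the lemma on \eqref{ebid} plays in \cite{Ebe13}.

\begin{Lem}\label{key}
Let $r,k\geq1$, and let $A(t,\xi)$ be an $n\times n$ matrix of formal power series in
$t$ whose coefficients are continuous functions of $\xi\in S^{r-1}$. Assume that
\begin{itemize}
\item[(i)] $A(-t,-\xi)=A(t,\xi)$;
\item[(ii)] $P:=A(0,\xi)$ does not depend on $\xi$;
\item[(iii)] $\det A(t,\xi)$ has order exactly $2k$ in $t$ for every $\xi$.
\end{itemize}
Let $j:=\dim\ker P$. Then $j\leq2k$. Moreover, for every integer $i$ with
$2k-j<i\leq k$,
\begin{equation}\label{keyineq}
r\leq
\begin{cases}
2i+2v\binom ki&\text{if }i\geq3,\\[3pt]
2i+2v\binom ki+2&\text{if }i=1,2.
\end{cases}
\end{equation}
\end{Lem}

\begin{Rem}
Cases of equality are given in Section \ref{example}. The use of $\gamma$-operations
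on real projective space is due to Atiyah \cite{Ati62}. When $A$ is linear in $t$, the
lemma is a Hurwitz--Radon bound of the type found in \cite{ALP65}. For another use of
$K$-theory in projective geometry, which likewise singles out the Cayley plane, see
Nash \cite{Nas14}. The point of Lemma \ref{key} is that the linear term of $A$ may be
singular, with a rank that varies with $\xi$.
\end{Rem}

\begin{proof}[Proof of Lemma \ref{key}]
For $\xi\in S^{r-1}$, put
\[
V_\xi:=\bC[[t]]^n\big/A(t,\xi)\,\bC[[t]]^n .
\]
By (iii), this space has dimension $2k$ and is annihilated by $t^{2k}$. It is therefore
the cokernel of $A(t,\xi)$ acting on $(\bC[t]/t^{2k})^n$. These linear maps depend
continuously on $\xi$ and have constant rank, so the $V_\xi$ form a vector bundle. By
(i), the involution $(\xi,p(t))\mapsto(-\xi,p(-t))$ acts on this bundle, which
therefore descends to a bundle $V$ of rank $2k$ on $\bR\bP^{r-1}$.

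For each $\xi$ there is an exact sequence
\begin{equation}\label{seqfib}
0\longrightarrow\ker P\longrightarrow V_\xi\overset{t}{\longrightarrow}V_\xi
\longrightarrow\coker P\longrightarrow0 .
\end{equation}
Here the first map sends $p$ to the class of $t^{-1}A(t,\xi)p$, and the last is
evaluation at $t=0$. This is the snake lemma for the map $A(t,\xi)$ acting on the
sequence
\[
0\longrightarrow\bC[[t]]^n\overset{t}{\longrightarrow}\bC[[t]]^n
\longrightarrow\bC^n\longrightarrow0 .
\]
The first two maps in \eqref{seqfib} anticommute with the involution, and the last one
commutes with it. In view of (ii), we obtain an exact sequence of vector bundles on
$\bR\bP^{r-1}$,
\[
0\longrightarrow\bC^j\longrightarrow V\otimes\cH\longrightarrow V
\longrightarrow\bC^j\longrightarrow0,
\]
whose outer terms are trivial. Consequently $j\leq2k$, and
\begin{equation}\label{tworel}
x\,[V]=0,\qquad V\cong\bC^j\oplus W\quad\text{with }\rk W=2k-j .
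\end{equation}

If $r\leq2$, then \eqref{keyineq} is trivial, so we assume $f\geq1$ in \eqref{KRP}.
Write $[V]=2k+ax$ with $a\in\bZ$. Since $x^2=-2x$, the first relation in
\eqref{tworel} reads $2(k-a)x=0$. We may thus take $a=k+2^{f-1}b$ with an integer
$b\geq0$. By the second relation, $[W]-\rk W=ax$, and so
\begin{equation}\label{degbound}
\gamma_T(ax)=(1+xT)^a\quad\text{has degree at most }2k-j .
\end{equation}

For $1\leq l\leq2^{f-1}$, the coefficient of $T^l$ in $(1+xT)^{2^{f-1}}$ is
$(-2)^{l-1}\binom{2^{f-1}}{l}x$. The exponent of $2$ in this multiple of $x$ is
$f-2+l-v(l)$, which is $f-1$ for $l=1,2$ and at least $f$ for $l\geq3$. Hence
\[
(1+xT)^{2^{f-1}}=1+y_1T+y_2T^2,\qquad y_1,y_2\in2^{f-1}\bZ\,x .
\]
The elements $y_1,y_2$ are annihilated by $x$, because $2^{f-1}x^2=-2^fx=0$. It follows
that
\[
(1+xT)^a=(1+xT)^k+b\,(y_1T+y_2T^2).
\]
Now let $2k-j<i\leq k$. The coefficient of $T^i$ in $(1+xT)^k$ is
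$(-2)^{i-1}\binom kix$. By \eqref{degbound}, the nonzero integer $2^{i-1}\binom ki$ is
divisible by $2^f$ if $i\geq3$, and by $2^{f-1}$ if $i=1,2$. Since $r\leq2f+2$, this
proves \eqref{keyineq}.
\end{proof}

We can now finish the proof of \eqref{goal}. Lemma \ref{key} applies to the matrix
\eqref{Adef}. By \eqref{jbig} and the lemma, $j=k+q$ with $1\leq q\leq k$, and
\eqref{keyineq} is available for $k-q<i\leq k$. We combine it with \eqref{nrj}, and
use the elementary bound $2v(a)\leq a$. There are three cases.

\medskip\noindent
{\bf Case 1: $q=k$.} Taking $i=1$, we obtain
\[
n\leq 4+2v(k)+2k\leq3k+4 .
\]

\medskip\noindent
{\bf Case 2: $q=k-1$.} Here $k\geq2$, and we take $i=2$. Since
$v\binom k2=v(\lfloor k/2\rfloor)$, we obtain
\[
n\leq6+\lfloor k/2\rfloor+(2k-1)\leq3k+4 .
\]

\medskip\noindent
{\bf Case 3: $q\leq k-2$.} For $0\leq u<q$, the index $i=k-u$ is admissible and is at
least $3$. Thus
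\begin{equation}\label{ubound}
n\leq3k+q-2u+2v\binom ku,\qquad0\leq u<q .
\end{equation}
The choice $u=0$ gives $n\leq3k+q$, which is enough if $q\leq4$. If $q\geq5$, let $u$
be the largest even integer less than $q$, so that $u\geq4$ and $q\leq u+2$. Put
$\ell:=\lfloor\log_2k\rfloor$. Then \eqref{ubound} and \eqref{Kummer} give
\begin{equation}\label{last}
n-3k\leq2+2\ell-u-2v(u).
\end{equation}
Every even integer $u\geq4$ satisfies $u+2v(u)\geq8$. If $k<64$, then $\ell\leq5$, and
\eqref{last} gives $n-3k\leq4$. For arbitrary $k$, we have $n-3k\leq2\ell-u$ by
\eqref{last}, and also $n-3k\leq q\leq u+2$. Averaging these two bounds yields
$n-3k\leq\ell+1$.

\medskip
Since $4\leq1+\log_2k$ for $k\geq64$, we have established \eqref{goal} in all cases.
This contradicts \eqref{conds} and completes the proof of Theorem \ref{Main}. \qed

\subsection{Proof of Corollary \ref{Codim}}
We first show that $m\leq c$, by counting the terms in \eqref{localid} as in Calabi's
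rank criterion \cite{Cal53}. After a unitary transformation, we may take
$F(z)=(1,z,g(z))$ with $g=O(|z|^2)$. By the Cauchy--Binet formula, $\det\cM(z,\bar z)$
is a sum of $\binom{n+c+1}{n+1}=\binom{n+c+1}{c}$ squared moduli of holomorphic
functions. By \eqref{localid}, the same is true of
\[
\rho(z,\bar z)^m=\sum_{i\geq0}\binom mi\bigl(\|z\|^2+\|g(z)\|^2\bigr)^i .
\]
Suppose that $m>c$, and consider the Hermitian matrix formed by the coefficients of
$z^I\bar z^J$ in this series, for $|I|,|J|\leq c+1$. Only the terms with $i\leq c+1$
contribute, and for these $\binom mi>0$. Moreover,
$(\|z\|^2+\|g\|^2)^i-\|z\|^{2i}$ is a sum of squared moduli of holomorphic functions.
The matrix is therefore positive definite, and its rank is $\binom{n+c+1}{c+1}$. This
exceeds $\binom{n+c+1}{c}$ because $c<n$, which is a contradiction.

Thus $m\leq c<(n+1)/2$, and Proposition \ref{reduction} applies. Suppose that
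$m\geq2$, and choose a point of $\cS$ as in the proof of Theorem \ref{Main}. At this
point $\cM$ has corank $j+1$, so $j\leq c-1$ by \eqref{corank}. In particular
$P\neq0$, and hence $\nu=2$. By \eqref{jbig}, we may take $i=k$ in Lemma \ref{key}.
This gives $r\leq2k\leq2j-2$ if $k\geq3$, and $r\leq6$ if $k\leq2$. By \eqref{nrj},
\[
n\leq\max(3j-2,\ j+6)\leq\max(3c-5,\ c+5)=3c-5,
\]
contrary to the hypothesis. Hence $m\leq1$, and Proposition \ref{reduction} concludes
the proof. \qed

\section{Examples illustrating Lemma \ref{key}}\label{example}

We first explain how Lemma \ref{key} is related to identities of the form
\eqref{ebid}. Let $B(\xi)$ be a $k\times q$ matrix and $C(\xi)$ a $q\times k$ matrix,
both depending linearly on $\xi\in\bR^r$, and suppose that
\[
C(\xi)B(\xi)=\|\xi\|^2I_q .
\]
This is a system of identities, each expressing a multiple of $\|\xi\|^2$ as a sum of
$k$ products. For $\xi\in S^{r-1}$, put
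\[
A(t,\xi):=\begin{pmatrix}0&t\,C(\xi)\\ t\,B(\xi)&t^2I_k\end{pmatrix}.
\]
Then $\det A=(-1)^qt^{2k}$ and $P=0$, so the lemma applies with $j=k+q$. As in
\cite{Ebe13}, it limits the number $q$ of simultaneous solutions in terms of the
number $k$ of terms.

For $q=1$, take $\bR^{r}=\bC^k$, with $B(\xi)=\xi$ and $C(\xi)=\bar\xi^\tp$. Then
$r=2k$, which is equality in \eqref{keyineq} for $i=k\geq3$. For $q=2$ and even $k$,
write $\xi\in\bC^k$ as $(a_1,b_1,\ldots,a_{k/2},b_{k/2})$. Let $B(\xi)$ be obtained by
stacking the blocks
\[
\begin{pmatrix}a_l&-\bar b_l\\ b_l&\bar a_l\end{pmatrix},\qquad 1\leq l\leq k/2,
\]
and let $C(\xi)=B(\xi)^*$. Again $r=2k$. If $k\geq6$ and $k\equiv2\pmod4$, this is
equality in \eqref{keyineq} for $i=k-1$. In particular, the term $2v\binom ki$ cannot
be omitted.

At the other extreme, let $A(t,\xi)=t\,\Gamma(\xi)$, where $\Gamma(\xi)$ is Clifford
multiplication from one half-spin representation of $Spin(r)$ to the other. For
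$r=4,6,8$, the size of this matrix is $j=2k=2,4,8$, respectively, and equality holds
in \eqref{keyineq} for $i=1$. The corresponding pairs $(r+j,\,k+1)$ are $(6,2)$,
$(10,3)$ and $(16,5)$. These are the pairs $(n,m)$ of the Grassmannian
$Gr(2,5)\subset\bP^9$, the spinor variety, and the Cayley plane.

\begin{thebibliography}{ALP65}

\bibitem[Ada62]{Ada62}
J.~F. Adams.
\newblock Vector fields on spheres.
\newblock {\em Ann. of Math. (2)}, 75:603--632, 1962.

\bibitem[ALP65]{ALP65}
J.~F. Adams, P.~D. Lax, and R.~S. Phillips.
\newblock On matrices whose real linear combinations are nonsingular.
\newblock {\em Proc. Amer. Math. Soc.}, 16:318--322, 1965.

\bibitem[Ati62]{Ati62}
M.~F. Atiyah.
\newblock Immersions and embeddings of manifolds.
\newblock {\em Topology}, 1:125--132, 1962.

\bibitem[Cal53]{Cal53}
E.~Calabi.
\newblock Isometric imbedding of complex manifolds.
\newblock {\em Ann. of Math. (2)}, 58:1--23, 1953.

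\bibitem[Che67]{Che67}
S.~S. Chern.
\newblock Einstein hypersurfaces in a K\"ahlerian manifold of constant holomorphic
curvature.
\newblock {\em J. Differential Geom.}, 1:21--31, 1967.

\bibitem[DS26]{DS26}
A.~J. Di~Scala and M.~Sombra.
\newblock K\"ahler--Einstein toric submanifolds of the projective space.
\newblock {\em J. Geom. Anal.}, 36, article 405, 2026.

\bibitem[Ebe13]{Ebe13}
P.~Ebenfelt.
\newblock Partial rigidity of degenerate CR embeddings into spheres.
\newblock {\em Adv. Math.}, 239:72--96, 2013.

\bibitem[Han75]{Han75}
J.~Hano.
\newblock Einstein complete intersections in complex projective space.
\newblock {\em Math. Ann.}, 216:197--208, 1975.

\bibitem[Hua26]{Hua26}
Huang.
\newblock Generalized Einstein Laurent polynomials, toric K\"ahler--Einstein rigidity,
and finite exponential families.
\newblock Preprint, arXiv:2609.18067, 2026.

\bibitem[Hua99]{Hua99}
X.~Huang.
\newblock On a linearity problem for proper holomorphic maps between balls in complex
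spaces of different dimensions.
\newblock {\em J. Differential Geom.}, 51:13--33, 1999.

\bibitem[Hul96]{Hul96}
D.~Hulin.
\newblock Sous-vari\'et\'es complexes d'Einstein de l'espace projectif.
\newblock {\em Bull. Soc. Math. France}, 124:277--298, 1996.

\bibitem[Hul00]{Hul00}
D.~Hulin.
\newblock K\"ahler--Einstein metrics and projective embeddings.
\newblock {\em J. Geom. Anal.}, 10:525--528, 2000.

\bibitem[IR13]{IR13}
P.~Ionescu and F.~Russo.
\newblock Manifolds covered by lines and the Hartshorne conjecture for quadratic
manifolds.
\newblock {\em Amer. J. Math.}, 135:349--360, 2013.

\bibitem[KO73]{KO73}
S.~Kobayashi and T.~Ochiai.
\newblock Characterizations of complex projective spaces and hyperquadrics.
\newblock {\em J. Math. Kyoto Univ.}, 13:31--47, 1973.

\bibitem[LC26]{LC26}
A.~Loi and M.~Caib\u ar.
\newblock Projectively induced K\"ahler--Einstein surfaces.
\newblock Preprint, arXiv:2609.22832, 2026.

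\bibitem[LZ18]{LZ18}
A.~Loi and M.~Zedda.
\newblock {\em K\"ahler immersions of K\"ahler manifolds into complex space forms},
volume~23 of {\em Lecture Notes of the Unione Matematica Italiana}.
\newblock Springer, 2018.

\bibitem[Nas14]{Nas14}
O.~Nash.
\newblock $K$-theory, LQEL manifolds and Severi varieties.
\newblock {\em Geom. Topol.}, 18:1245--1260, 2014.

\bibitem[Ogi74]{Ogi74}
K.~Ogiue.
\newblock Differential geometry of Kaehler submanifolds.
\newblock {\em Adv. Math.}, 13:73--114, 1974.

\bibitem[Sal17]{Sal17}
F.~Salis.
\newblock Projectively induced rotation invariant K\"ahler metrics.
\newblock {\em Arch. Math.}, 109:285--292, 2017.

\bibitem[Smy67]{Smy67}
B.~Smyth.
\newblock Differential geometry of complex hypersurfaces.
\newblock {\em Ann. of Math. (2)}, 85:246--266, 1967.

\bibitem[Tak78]{Tak78}
M.~Takeuchi.
\newblock Homogeneous K\"ahler submanifolds in complex projective spaces.
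\newblock {\em Japan. J. Math.}, 4:171--219, 1978.

\bibitem[Tsu86]{Tsu86}
K.~Tsukada.
\newblock Einstein K\"ahler submanifolds with codimension 2 in a complex space form.
\newblock {\em Math. Ann.}, 274:503--516, 1986.

\end{thebibliography}
\end{document}
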